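# Sensitivity limit and optimal continuous interrogation of atomic gravitational-wave sensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atomic clocks and atom interferometers can detect gravitational waves with a single baseline because laser noise drops out of their differential phase. Their signal is usually enhanced by trains of $\pi$ pulses, known as large-momentum-transfer or hyper-echo sequences. In this work, we fix the available Rabi frequency $\Omega$ and optimize over all interrogation protocols. For two sensors separated by a light travel time $\tau$, we prove that the laser-noise-free phase due to a slowly varying strain $h$ cannot exceed $\eta\,\omega_\text{L}\int \mathrm{d}t\,|h|$, where $\omega_\text{L}$ is the optical frequency and $\eta=\Omega\tau/\sqrt{1+\Omega^2\tau^2}$. The limit covers pulsed and continuous driving as well as trapped and free atoms. Moreover, we construct a clock protocol that attains it. Both lasers stay on and hold the atoms at a node of their standing wave, while a tilt of the atomic state cancels laser phase noise to first order at all frequencies. At equal Rabi frequency and duration, the signal exceeds that of a hyper-echo sequence by $(\pi+\Omega\tau)/\sqrt{1+\Omega^2\tau^2}$. This factor reaches $3.3$ and shortens the shot-noise-limited measurement time by an order of magnitude. At equal signal, the saving in laser intensity grows without bound as $\eta$ approaches one.

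## I. INTRODUCTION

Optical interferometers have opened gravitational-wave (GW) astronomy above about 10 Hz [1], and atomic sensors are candidates for the band below. In single-baseline proposals, two atom interferometers [2–4] or two optical clocks [5] are driven on a narrow transition by light that passes both of them, so that its phase noise cancels. The signal can be increased by $\pi$ pulses from alternating directions [3] and by resonant repetition [4], and these techniques carry over to trapped atoms [6]. Recently, Schaffrath *et al.* [7] described both sensors in the laboratory frame, connected their phases to Doppler, Shapiro, and Einstein shifts [8], and gave one sequence of $4N-1$ pulses for both. It enhances an atom interferometer by a factor $N$ and a hyper-echo clock by a factor $2N-1$.

These results leave open how large the enhancement can be. Existing optimizations vary the parameters of a given sequence under constraints on duration, height, or loss [4,9], while more general limits compare coupling mechanisms [10]. For instantaneous pulses, the signal of an uninterrupted train is set by the light travel time $\tau=L/c$ along the baseline [6]. However, clock transitions are weak, and a $\pi$ pulse of Rabi frequency $\Omega$ lasts $\pi/\Omega$, which can be much longer than $\tau$. We therefore treat $\Omega$ as the resource and obtain two results: (i) Every laser-noise-free protocol, for clocks or atom interferometers, obeys a closed-form limit that depends on $\Omega\tau$. (ii) Trains of $\pi$ pulses fall short of this limit, but a continuous protocol for clocks attains it. This protocol uses light from both ends at the same time, which is usually avoided because it reintroduces laser noise in Raman or Bragg diffraction [3,6].

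Several ingredients are known. The coupling of spin and position at the node of a standing wave is used with trapped ions [11,12], and the speed limit of continuous transport has been studied for spin chains [13]. Our response calculation is a vector form of the sensitivity function [14]. The proof of the limit combines the norm bound of quantum metrology [15,16] with an optimization over equivalent descriptions, in the spirit of Ref. [17]. To our knowledge, the limit itself, the noise cancellation at a node, and its optimality are new.

Section II introduces a common description of both sensors for arbitrary driving fields. In Sec. III we derive the conditions for laser-noise cancellation and state the limit. Section IV presents the optimal protocol and compares it with pulsed schemes. Appendix A connects our model to the laboratory-frame potentials, Appendix B proves the limit, and Appendix C solves the dynamics of the protocol.

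## II. ATOMS AND DRIVING FIELDS IN GRAVITATIONAL WAVES

We use the geometry of Ref. [7]. Sensor $b$ is at the origin and sensor $a$ at a distance $L=c\tau$. The atoms are free or held in traps that follow geodesics. A GW propagates perpendicular to the baseline and causes a strain $h(t)$ along it. The waveform is arbitrary, and for a monochromatic wave we write $h=h_+\cos\Phi_t$ with $\Phi_t=\omega_\text{G}t+\Phi_0$ and $\omega_\text{G}=ck_\text{G}$.

Beam $+$ travels from $b$ to $a$, and beam $-$ from $a$ to $b$. Their carrier frequency $\omega_\text{L}=ck_\text{L}$ equals the atomic transition frequency. According to Appendix A, a two-level atom in sensor $j=a,b$ is described by

$$
\hat H_j=\hat H_0+\frac{\hbar}{2}\sum_\pm\left[\Omega_{\pm,j}(t)\,e^{\pm ik_\text{L}\hat\zeta}\,e^{-i\theta_{\pm,j}(t)}\,\hat\sigma^\dagger+\text{h.c.}\right]. \tag{1}
$$

Here, $\hat\sigma^\dagger$ excites the atom and $\hat\zeta$ is its position relative to the geodesic of the sensor. The term $\hat H_0$ contains the kinetic energy, traps or guides, and detunings, and it does not change the excitation number. The GW and the laser noise enter through the phases

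$$
\begin{aligned}
\theta_{+,b}&=\xi_+(t)-\psi(t), &\qquad \theta_{+,a}&=\xi_+(t-\tau)-\psi(t),\\
\theta_{-,a}&=\xi_-(t)-\psi(t), & \theta_{-,b}&=\xi_-(t-\tau)-\psi(t),
\end{aligned} \tag{2}
$$

where $\dot\psi=\omega_\text{L}h/2$ and $\xi_\pm$ are the unknown phases of the two lasers. As in Ref. [7], we work to first order in $h$, omit spontaneous decay, and neglect the GW and the finite speed of light across a single sensor.

The complex envelopes $\Omega_{\pm,j}$ are our controls and include chirps and multiple tones. We allow them to be shaped at each site, by modulators or by phase-locked local lasers [5,18]. The only restriction is the available power,

$$
|\Omega_{+,j}(t)|^2+|\Omega_{-,j}(t)|^2\le 2\Omega^2, \tag{3}
$$

which holds in particular if each beam is limited to the Rabi frequency $\Omega$. Our results depend on the parameters

$$
\kappa=\Omega\tau,\qquad \eta=\frac{\kappa}{\sqrt{1+\kappa^2}}. \tag{4}
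$$

Finally, we denote the forward and backward averages of a function $f$ over one light travel time by

$$
f_>(t)=\frac1\tau\int_t^{t+\tau}\mathrm{d}t'\,f(t'),\qquad f_<(t)=f_>(t-\tau). \tag{5}
$$

## III. PRINCIPLES OF LASER-NOISE-FREE SENSITIVITY

In this section, we first derive the response of clocks to an arbitrary drive, which shows the origin of the limit. We then state the limit for both types of sensors.

### A. Response of atomic clocks

In the Lamb–Dicke regime, we replace $\hat\zeta$ by the trap center and absorb its phase into the envelopes. Equation (1) becomes $\hbar\mathbf B\cdot\hat{\boldsymbol\sigma}/2$, where $\mathbf B$ is the sum of two equatorial fields $\mathbf B_\pm$ of length $|\Omega_\pm|$ and a possible detuning along $\mathbf e_z$. The phase $\theta_\pm$ rotates $\mathbf B_\pm$ about $\mathbf e_z$.

We need two solutions of the unperturbed Bloch equation $\dot{\mathbf X}=\mathbf B\times\mathbf X$. The Bloch vector $\mathbf R$ starts in the ground state $-\mathbf e_z$, while the vector $\mathbf M$ ends at $\mathbf e_z$ at the time of detection. Their product $\mathbf v=\mathbf R\times\mathbf M$ solves the same equation. At mid-fringe it is a unit vector, and its vertical component $s=\mathbf e_z\cdot\mathbf v$ vanishes at the beginning and at the end.

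A perturbation $\delta\mathbf B$ changes the final population difference by $\phi=\int\mathrm{d}t\,\mathbf M\cdot(\delta\mathbf B\times\mathbf R)=\int\mathrm{d}t\,\delta\mathbf B\cdot\mathbf v$, which is the phase shift of the clock. With $\delta\mathbf B=\sum_\pm\theta_\pm\,\mathbf e_z\times\mathbf B_\pm$, we find

$$
\phi_j=\sum_\pm\int\mathrm{d}t\,\theta_{\pm,j}\,r_{\pm,j},\qquad r_{\pm,j}=\mathbf e_z\cdot(\mathbf B_{\pm,j}\times\mathbf v_j), \tag{6}
$$

and the Bloch equation gives

$$
\dot s_j=r_{+,j}+r_{-,j}. \tag{7}
$$

Hence, $s$ is the difference in excitation between the two interfering components, and $r_\pm$ is the difference in their rates of absorption from beam $\pm$.

Inserting Eq. (2), the differential phase $\delta\phi=\phi_a-\phi_b$ is independent of $\xi_\pm$ to first order if and only if

$$
r_{+,a}(t+\tau)=r_{+,b}(t)\equiv r_+(t),\qquad r_{-,b}(t+\tau)=r_{-,a}(t)\equiv r_-(t). \tag{8}
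$$

These conditions do not require that the beams act one at a time. If they hold, only $\psi$ contributes. Using either Eq. (7) with an integration by parts or Eq. (8), we obtain two forms of the same signal,

$$
\delta\phi=\frac{\omega_\text{L}}{2}\int\mathrm{d}t\,h\,(s_a-s_b)=-\frac{k_\text{L}L}{2}\int\mathrm{d}t\,h_>\,(r_+-r_-). \tag{9}
$$

For instantaneous pulses, $r_++r_-$ and $r_+-r_-$ become the delta sequences with weights $\lambda_{\omega,\ell}$ and $\lambda_{k,\ell}$ of Ref. [7], and Eq. (9) reproduces its phases up to a global sign convention. The first form is the response to a modulated transition frequency, familiar from dark-matter searches [19]. The second is a readout of the distance between the clocks.

The two forms make competing demands on $\mathbf v$. The first needs a vertical component, while the second needs an equatorial one, because $|r_\pm|\le|\Omega_\pm|\sqrt{1-s^2}$. In a steady state with $s_a=-s_b=s$, equating both forms gives $|s|\le\kappa\sqrt{1-s^2}$, that is, $|s|\le\eta$. This example illustrates the following general result.

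### B. Limit for clocks and atom interferometers

We consider $n$ atoms in each sensor that evolve under Eq. (1), with arbitrary center-of-mass dynamics and arbitrary envelopes obeying Eq. (3). We assume that the initial state and the measured observable $\hat O$ commute with the total excitation number, so that the two lasers are the only optical phase references. Atoms prepared in the ground state and detected through their populations, positions, or momenta satisfy this condition. We call a protocol laser-noise free if $\langle\hat O\rangle$ does not depend on $\xi_\pm$ to first order.

For every such protocol, Appendix B proves that the GW signal $\delta\langle\hat O\rangle$ and the standard deviation $\Delta O$ obey

$$
\frac{|\delta\langle\hat O\rangle|}{\Delta O}\le \eta\,\omega_\text{L}\int\mathrm{d}t\,\bar h\;\times
\begin{cases}\sqrt{n/2} & \text{for uncorrelated, noninteracting atoms,}\\ n & \text{in general.}\end{cases} \tag{10}
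$$

The integral runs from preparation to detection, and

$$
\bar h^2=\eta^2h^2+(1-\eta^2)\,\frac{h_>^2+h_<^2}{2}. \tag{11}
$$

No expansion in $k_\text{G}L$ is involved. If the strain changes little during $\tau$, then $\bar h$ reduces to $|h|$. For a differential phase measured at the shot-noise level $\sqrt{2/n}$, the limit reads

$$
|\delta\phi|\le\eta\,\omega_\text{L}\int\mathrm{d}t\,\bar h . \tag{12}
$$

For a monochromatic wave observed over $Q$ periods, it implies

$$
|\delta\phi|\le 4Q\,\eta\,h_+\frac{k_\text{L}}{k_\text{G}}\left(1+\frac{k_\text{G}L}{2}\right). \tag{13}
$$

Thus, the signal is limited by the Rabi frequency for $\kappa\ll1$ and by the transition frequency for $\kappa\gg1$.

## IV. ENHANCEMENT BY CONTINUOUS INTERROGATION

To compare protocols, we define their efficiency $\mathcal E$ through the largest signal $\delta\phi=\mathcal E\,\omega_\text{L}\int\mathrm{d}t\,|h|$ that they can acquire from a strain that varies slowly on the scales $\tau$ and $1/\Omega$. Equation (12) states that $\mathcal E\le\eta$.

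### A. Pulsed schemes at finite Rabi frequency

In a hyper-echo sequence [6,7], each $\pi$ pulse passes both sensors before the next one is launched. A pulse of peak Rabi frequency $\Omega$ therefore occupies an interval of length at least $\Delta_\pi=\tau+\pi/\Omega$. It changes $s$ by $\pm2$, so that by Eq. (9) it contributes at most $k_\text{L}L\max|h|$, with the maximum taken over this interval. The maximum exceeds the mean of $|h|$ by no more than the variation of $h$. Summing over the disjoint intervals yields

$$
|\delta\phi|\le\frac{\kappa}{\pi+\kappa}\,\omega_\text{L}\int\mathrm{d}t\,|h|+k_\text{L}L\int\mathrm{d}t\,|\dot h| . \tag{14}
$$

The last term is of relative order $\omega_\text{G}\Delta_\pi$. A sequence completely filled with pulses reaches the first term, so that $\mathcal E=\kappa/(\pi+\kappa)$. The same value applies to atom interferometers in which each pulse addresses both arms [20]. If only one arm is addressed [3,4,7], it is halved.

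### B. Node scheme for clocks

We now construct a protocol with $\mathcal E=\eta$. It is specified by a modulation function $u(t)$ of finite duration with $|u|\le1$, which is otherwise arbitrary. From it we define

$$
s(t)=\eta\,u_<(t),\qquad A(t)=\sqrt{\frac{1-\eta^2}{1-s^2(t)}}\le1 . \tag{15}
$$

The atoms start in the ground state, and no opening $\pi/2$ pulse is applied. We drive them with the fields $\mathbf B_{\pm,j}=-w_{\pm,j}\,\mathbf e_y$, where

$$
\begin{aligned}
w_{+,b}&=-\Omega A(t)\,u(t), &\qquad w_{+,a}&=-\Omega A(t)\,u(t-\tau),\\
w_{-,a}&=+\Omega A(t)\,u(t), & w_{-,b}&=+\Omega A(t)\,u(t-\tau).
\end{aligned} \tag{16}
$$

Both lasers carry the envelope $u$ from their sources, and a modulator at each site attenuates both beams by $A$. No beam exceeds the Rabi frequency $\Omega$. If $u$ switches between the values $\pm1$, the attenuation is needed only for a time $\tau$ after each switch. At the end, two $\pi/2$ pulses in quadrature from beam $+$ convert the signal into a population difference.

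Whenever $u$ has been constant for a time $\tau$, the two fields cancel, so that the atoms sit at a node of the standing wave. Directly after a switch, each sensor has seen the change in only one of the beams. The resulting imbalance tilts $\mathbf v_a$ and $\mathbf v_b$ out of the equator in opposite directions. Appendix C shows that the exact solution is

$$
s_a=-s_b=s(t),\qquad r_\pm(t)=\mp\frac{\eta}{\tau}\,u(t), \tag{17}
$$

and that Eq. (8) holds at all times, including the switches and the readout. Laser phase noise therefore cancels to first order at every frequency. Physically, a fluctuation of the laser frequency displaces the node just as a GW does, but it also detunes the atoms. The tilt angle $\arctan\kappa$ weights these two effects such that they compensate each other. In addition, every field is perpendicular to $\mathbf v$, so that amplitude noise of each beam drops out to first order as well.

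From Eq. (9), we find the signal

$$
\delta\phi=\eta\,\omega_\text{L}\int\mathrm{d}t\,u(t)\,h_>(t), \tag{18}
$$

apart from a readout contribution of at most $k_\text{L}L\max|\dot h|/\Omega$. The choice $u=\operatorname{sgn}h_>$ gives $\eta\,\omega_\text{L}\int\mathrm{d}t\,|h_>|$. The sequence exceeds the duration of $u$ by only $2\tau+\pi/\Omega$. Consequently, the node scheme attains Eq. (12), and the first line of Eq. (10), up to relative corrections of order $k_\text{G}L$ and $\omega_\text{G}/\Omega$. It does so for every value of $\kappa$.

As an example, we consider the analog of an echo of duration $2T$, with $u=-1$ for $T/2<t<3T/2$ and $u=1$ in the remainder of $0<t<2T$. Since $\int\mathrm{d}t\,u=\int\mathrm{d}t\,t\,u=0$, Eq. (18) is insensitive to constant offsets and linear drifts of the distance. We obtain

$$
\delta\phi=-8\eta\,h_+\frac{k_\text{L}}{k_\text{G}}\operatorname{sinc}\frac{k_\text{G}L}{2}\,\sin\frac{\omega_\text{G}T}{2}\,\sin^2\frac{\omega_\text{G}T}{4}\,\cos\Phi_{T+\tau/2}, \tag{19}
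$$

with $\operatorname{sinc}x=\sin x/x$. The root mean square over $\Phi_0$ on resonance, $\omega_\text{G}T=\pi$, is the signal amplitude

$$
\phi_\text{S}=2\sqrt2\,\eta\,h_+\frac{k_\text{L}}{k_\text{G}}\operatorname{sinc}\frac{k_\text{G}L}{2}. \tag{20}
$$

For $k_\text{G}L\ll1$, it has the form of the hyper-echo amplitude $\sqrt2\,h_+(2N-1)k_\text{L}L$ of Ref. [7], with $2N-1$ replaced by $2\Omega/(\omega_\text{G}\sqrt{1+\kappa^2})$.

### C. Comparison of the schemes

At equal Rabi frequency and duration, the node scheme exceeds the best hyper-echo sequence by the factor

$$
G=\frac{\pi+\kappa}{\sqrt{1+\kappa^2}} . \tag{21}
$$

This gain is always larger than one, and it is larger than three for $\kappa\le0.9$. It tends to $\pi$ for $\kappa\to0$ and has its maximum $\sqrt{1+\pi^2}\approx3.3$ at $\kappa=1/\pi$. Relative to large-momentum transfer on one arm, the gain is $2G$. If the pulsed scheme may put the power of both lasers into one beam, $\pi$ is replaced by $\pi/\sqrt2$ in Eq. (21), and the maximal gain is $2.4$.

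The gain costs no bandwidth. Within a block of alternating pulses, $r_+-r_-$ has the mean value $\pm2/\Delta_\pi$. Choosing $u=\pm1$ during these blocks and $u=0$ between them gives the same profile with height $2\eta/\tau=2G/\Delta_\pi$. Hence, the response of any hyper-echo sequence is reproduced $G$ times larger at all frequencies $\omega_\text{G}\ll1/\Delta_\pi$.

Alternatively, we can ask for the intensity needed to reach a given efficiency. Pulses require $\kappa=\pi\mathcal E/(1-\mathcal E)$, whereas the node scheme requires $\kappa=\mathcal E/\sqrt{1-\mathcal E^2}$. The peak intensities per beam are therefore related by

$$
\frac{I_\text{pulsed}}{I_\text{node}}=\pi^2\,\frac{1+\mathcal E}{1-\mathcal E}. \tag{22}
$$

This ratio is never below $\pi^2$, is about $190$ for $\mathcal E=0.9$, and diverges for $\mathcal E\to1$.

For an estimate, we take the parameters of Ref. [7]: $N=10^4$, $L=1$ km, $k_\text{L}=10^7\,\text{m}^{-1}$, $T=1$ s on resonance, and a phase noise of $10^{-5}\,\text{rad}\,\text{Hz}^{-1/2}$. Fitting the $4N-1$ pulses into the time $2T$ requires $\Omega\approx2\pi\times10.7$ kHz, so that $\kappa\approx0.22$. At this Rabi frequency, we obtain the following values.

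| Scheme | Efficiency $\mathcal E$ | Value | Strain noise ($\text{Hz}^{-1/2}$) |
|---|---|---|---|
| Large-momentum transfer, one arm | $\kappa/[2(\pi+\kappa)]$ | 0.033 | $1.1\times10^{-19}$ |
| Hyper-echo clock | $\kappa/(\pi+\kappa)$ | 0.067 | $5.6\times10^{-20}$ |
| Node scheme (equal to the limit) | $\kappa/\sqrt{1+\kappa^2}$ | 0.219 | $1.7\times10^{-20}$ |

The gain is $G\approx3.28$, which reduces the measurement time by $G^2\approx10.8$. Even if the hyper-echo pulses are idealized as instantaneous, the signal of the node scheme is larger by a factor of $2.1$.

### D. Requirements

The node scheme is more demanding than an ideal pulse train. Its noise cancellation holds in linear response. Appendix C shows that the quadratic order in the phases vanishes as well if they are constant during the last $\pi/2$ pulse, but stray rotations must still remain small. The lasers therefore have to stay coherent over the sequence. Their relative phase and amplitude balance must be held, on time average, to better than $1/(\Omega T)$, which is about $10^{-5}$ in our example. All atoms must sit at nodes, for instance in a lattice whose period along the baseline is a multiple of $\pi/k_\text{L}$. Neglecting the recoil also requires a trap frequency well above $\Omega$.

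Appendix C gives a spin-locked [21] variant, which opens an energy gap against such stray fields. It retains Eqs. (8) and (18) at a slightly smaller $\eta$, but is sensitive to amplitude noise. A quantitative error budget for either version is beyond the scope of this work.

## V. CONCLUSIONS

In this study, we determined the largest GW signal that a single-baseline pair of atomic sensors can acquire at a given Rabi frequency while rejecting laser noise. The limit arises because the atomic state has to serve two purposes. Its equatorial component exchanges photons between the beams and thereby measures the distance, while its vertical component provides the frequency reference. Trains of $\pi$ pulses alternate between these tasks. The node scheme performs both at once in the optimal proportion, which makes it up to $3.3$ times more sensitive than a hyper-echo clock and leaves no further gain at leading order for uncorrelated atoms.

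The limit also holds for atom interferometers and entangled states, but we have shown that it is attained only for clocks with uncorrelated atoms. These clocks still need traps on geodesics, as found in Ref. [7]. We assumed normal incidence and a purely atomic readout. Photodetection of the link against inertial mirrors, as in Doppler tracking [22], is a separate resource that Eq. (3) does not constrain. Whether free atoms, whose arms leave the node and become Doppler detuned, can reach the efficiency $\eta$ remains open.

## APPENDIX A: REDUCTION OF THE LABORATORY-FRAME POTENTIALS

By linearity, the couplings derived in Ref. [7] extend to arbitrary waveforms. The tidal potential and its mass-defect correction read

$$
\hat V_\text{G}=-\frac m4\,\ddot h\,\hat z^2,\qquad \hat V_{\Delta m,\text{G}}=-\frac{\hbar\omega_\text{L}}{8c^2}\,\ddot h\,\hat z^2\,\hat\sigma_z . \tag{A1}
$$

Absorption from beam $\pm$ is accompanied by the factor $e^{-i\chi_\pm}$, with

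$$
\chi_\pm=\omega_\text{L}t\mp k_\text{L}z-\psi(t)-\frac{\omega_\text{L}z^2}{4c^2}\,\dot h\pm\frac{k_\text{L}z}{2}\,h . \tag{A2}
$$

To this phase we add a homogeneous solution of the eikonal equation, which is an arbitrary function of $t\mp z/c$. It contains the laser noise and the boundary conditions at the sources, and it gives the terms $\xi_\pm$ in Eq. (2).

We move to the frame of the geodesic through $\hat z=Z(1+h/2)+\hat\zeta$, with $Z=0$ or $Z=L$. In this frame a geodesic trap is at rest, and three cancellations occur:

1. The inertial potential $mZ\ddot h\hat\zeta/2$ cancels the part of $\hat V_\text{G}$ linear in $\hat\zeta$.
2. The displacement $Zh/2$ in the term $\mp k_\text{L}z$ cancels the last term of Eq. (A2).
3. The interaction picture with respect to the internal energy, including $\hat V_{\Delta m,\text{G}}$, multiplies $\hat\sigma^\dagger$ by $\exp\{i\omega_\text{L}[t-Z^2\dot h/(4c^2)]\}$. This factor cancels the first and fourth terms of Eq. (A2).

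The remaining terms that contain both $h$ and $\hat\zeta$ describe the GW across a single sensor and are dropped. After absorbing the constants $\pm k_\text{L}Z$ into the envelopes, we arrive at Eqs. (1) and (2).

The result is not restricted to $k_\text{G}L\ll1$. In the transverse-traceless frame, the line element along the baseline is $c^2\mathrm{d}t^2-(1+h)\,\mathrm{d}z^2$, and geodesics at rest have constant $z$ and proper time $t$. The phase $\omega_\text{L}t\mp k_\text{L}z-\psi(t)$ solves the eikonal equation $(1+h)(\partial_t\chi)^2=c^2(\partial_z\chi)^2$ to first order in $h$ for all $z$, which again gives Eq. (2).

## APPENDIX B: PROOF OF THE SENSITIVITY LIMIT

### 1. Equivalent perturbation

For a laser-noise-free protocol, the linear response to the GW does not change if we add any laser phases of first order in $h$. With a parameter $0\le\mu\le1$, we choose

$$
\xi_+(t)=\xi_-(t)=(1-\mu)\,\frac{\psi(t)+\psi(t+\tau)}{2}. \tag{B1}
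$$

Since $\psi(t+\tau)-\psi(t)=\omega_\text{L}\tau h_>/2$, Eq. (2) becomes

$$
\begin{aligned}
\theta_{+,b}=\theta_{-,a}&=-\mu\psi+(1-\mu)\,\omega_\text{L}\tau\,h_>/4,\\
\theta_{+,a}=\theta_{-,b}&=-\mu\psi-(1-\mu)\,\omega_\text{L}\tau\,h_</4 .
\end{aligned} \tag{B2}
$$

We remove the common part $-\mu\psi$ by applying $\exp(-i\mu\psi\hat N)$ to the state, where $\hat N$ is the total excitation number. This transformation commutes with $\hat H_0$, the initial state, and $\hat O$. It adds the term $\hbar\mu\dot\psi\hat N$ to the Hamiltonian. Up to a multiple of the identity, the first-order perturbation of an atom in sensor $b$ is then

$$
\hat V=\frac\hbar2\left[\frac{\mu\,\omega_\text{L}h}{2}\,\hat\sigma_z+\hat C\hat\sigma^\dagger+\hat C^\dagger\hat\sigma\right], \tag{B3}
$$

$$
\hat C=-i(1-\mu)\frac{\omega_\text{L}\tau}{4}\left[h_>\,\Omega_{+,b}\,e^{ik_\text{L}\hat\zeta}-h_<\,\Omega_{-,b}\,e^{-ik_\text{L}\hat\zeta}\right]. \tag{B4}
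$$

For sensor $a$, the roles of the two beams are interchanged.

### 2. Norm of the perturbation

The operator $\hat V$ is diagonal in position. At each position it is a traceless $2\times2$ matrix with eigenvalues $\pm(\hbar/2)\sqrt{(\mu\omega_\text{L}h/2)^2+|C|^2}$. The Cauchy–Schwarz inequality and Eq. (3) give $|C|^2\le(1-\mu)^2(\omega_\text{L}\kappa/2)^2(h_>^2+h_<^2)/2$, so that

$$
\|\hat V\|\le\frac{\hbar\omega_\text{L}}{4}\sqrt{\mu^2h^2+(1-\mu)^2\kappa^2\,\frac{h_>^2+h_<^2}{2}} . \tag{B5}
$$

We set $\mu=\eta^2$, which is the minimizing value for constant strain. Then $(1-\mu)^2\kappa^2=\eta^2(1-\eta^2)$ and $\|\hat V\|\le\hbar\omega_\text{L}\eta\,\bar h/4$.

### 3. Signal-to-noise ratio

Let $\hat U$ be the unperturbed evolution. For each of the $2n$ atoms, we define $\hat K_i=\hbar^{-1}\int\mathrm{d}t\,\hat U^\dagger\hat V_i\hat U$, which obeys

$$
\|\hat K_i\|\le K_0\equiv\frac{\eta\,\omega_\text{L}}{4}\int\mathrm{d}t\,\bar h . \tag{B6}
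$$

First-order perturbation theory gives $\delta\langle\hat O\rangle=i\langle[\hat K,\hat O]\rangle$, with $\hat K=\sum_i\hat K_i$ and $\hat O$ in the Heisenberg picture. The uncertainty relation implies $|\delta\langle\hat O\rangle|\le2\,\Delta K\,\Delta O$.

For any state, and even if $\hat H_0$ contains interactions that conserve $\hat N$, we have $\Delta K\le2nK_0$. For noninteracting atoms in a product state, the variances of the $\hat K_i$ add, so that $\Delta K\le\sqrt{2n}\,K_0$. These two estimates are Eq. (10). If $\hat O$ is the difference between the sums of $\hat\sigma_z$ in both sensors at mid-fringe, then $\delta\langle\hat O\rangle=n\,\delta\phi$ and $\Delta O=\sqrt{2n}$, which yields Eq. (12).

For a monochromatic wave, we have

$$
\frac{h_>+h_<}{2}=h_+\operatorname{sinc}(k_\text{G}L)\cos\Phi_t,\qquad \frac{h_>-h_<}{2}=-h_+\,\frac{1-\cos k_\text{G}L}{k_\text{G}L}\,\sin\Phi_t . \tag{B7}
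$$

The squares of these expressions add up to $(h_>^2+h_<^2)/2$. Hence, $\bar h\le h_+\left(|\cos\Phi_t|+\tfrac12k_\text{G}L\,|\sin\Phi_t|\right)$, and integration over $Q$ periods gives Eq. (13). In this case the phases in Eq. (B1) can be chosen monochromatic, so that the limit applies even to protocols that reject laser noise only at the GW frequency.

## APPENDIX C: DYNAMICS OF THE NODE SCHEME

### 1. Continuous stage

We start with $\mathbf R=-\mathbf e_z$ and take $\mathbf M=\mathbf e_y$, which is confirmed by the readout below. Then $\mathbf v=\mathbf e_x$ initially. All fields point along $\mathbf e_y$, so that $\mathbf M$ is constant and

$$
\mathbf v_j=(\cos\alpha_j,\,0,\,\sin\alpha_j),\qquad \dot\alpha_j=w_{+,j}+w_{-,j},\qquad r_{\pm,j}=w_{\pm,j}\cos\alpha_j . \tag{C1}
$$

Equations (4) and (15) imply $\Omega A=(\eta/\tau)/\sqrt{1-s^2}$ and $\dot s=(\eta/\tau)[u(t)-u(t-\tau)]$. With Eq. (16), we find

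$$
\dot\alpha_a=-\dot\alpha_b=\Omega A\,[u(t)-u(t-\tau)]=\frac{\dot s}{\sqrt{1-s^2}}, \tag{C2}
$$

and therefore $\alpha_a=-\alpha_b=\arcsin s$. The factor $\cos\alpha_j=\sqrt{1-s^2}$ in the rates cancels the time dependence of $A$, which leaves

$$
r_{+,b}(t)=r_{+,a}(t+\tau)=-\frac\eta\tau\,u(t),\qquad r_{-,a}(t)=r_{-,b}(t+\tau)=\frac\eta\tau\,u(t). \tag{C3}
$$

These are Eqs. (8) and (17). A time $\tau$ after $u$ has ended, $s$ vanishes and all vectors are back at their initial values.

### 2. Readout

At that time, $t_r$, beam $+$ applies the field $-\Omega\mathbf e_y$ and then the field $\Omega\mathbf e_x$ to sensor $b$, each for a duration $\pi/(2\Omega)$. The same pulses reach sensor $a$ a time $\tau$ later. They transform the vectors according to

$$
\mathbf R:\ -\mathbf e_z\to\mathbf e_x\to\mathbf e_x,\qquad \mathbf M:\ \mathbf e_y\to\mathbf e_y\to\mathbf e_z,\qquad \mathbf v:\ \mathbf e_x\to\mathbf e_z\to-\mathbf e_y . \tag{C4}
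$$

Thus, $\mathbf M$ ends at $\mathbf e_z$ as required, and the clocks are at mid-fringe. Both fields are perpendicular to $\mathbf v$ throughout. The two sensors undergo the same rotation with the delay $\tau$, so that Eq. (8) remains valid.

During the readout, $s_b(t)=s_a(t+\tau)=\sin\Omega(t-t_r)$. Its contribution to Eq. (9) is

$$
\frac{\omega_\text{L}}{2}\int_{t_r}^{t_r+\pi/\Omega}\mathrm{d}t\,[h(t+\tau)-h(t)]\,\sin\Omega(t-t_r), \tag{C5}
$$

whose magnitude is at most $k_\text{L}L\max|\dot h|/\Omega$.

### 3. Absence of quadratic phase noise

Suppose that $\theta_+$ has a constant value $\theta_f$ during the last pulse. This pulse and the detection then measure the component of the Bloch vector along $(-\sin\theta_f,\cos\theta_f,0)$. All earlier fields have the form $-w(-\sin\theta,\cos\theta,0)$. A rotation by $\pi$ about $\mathbf e_y$ replaces every phase in these vectors by its negative and reverses the initial Bloch vector. Because the Bloch equation is linear, the final population difference is an odd functional of the phases, and all even orders vanish.

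### 4. Spin-locked variant

During the continuous stage, we add the component $g(t)\,\mathbf e_x$ to both beams and the local detuning $2g\tan\alpha_j\,\mathbf e_z$. The total added field is $(2g/\cos\alpha_j)\,\mathbf v_j$, which leaves the motion of $\mathbf v_j$ unchanged. The rates are also unchanged, since $\mathbf e_z\cdot(\mathbf e_x\times\mathbf v_j)=0$.

The vectors $\mathbf R$ and $\mathbf M$ now precess about $\mathbf v_j$. If $g$ changes sign such that $\int\mathrm{d}t\,g/\cos\alpha_j=0$, the readout is the same as before. To keep each beam below the Rabi frequency $\Omega$, we replace $\Omega$ by $\sqrt{\Omega^2-\max g^2}$ in Eqs. (4) and (16). For $|g|=0.3\,\Omega$, the two interfering components are split by at least $0.6\,\hbar\Omega$, while the signal decreases by less than 5%.
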